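\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bF}{\mathbf F}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bA}{\mathbf A}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfe}{\mathbf e}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Necessary and sufficient staticity condition for\\ dyonic \emph{dark matter} black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which charges force a non-rotating black hole to be static in
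Einstein--Maxwell \emph{dark photon} gravity whose kinetic mixing $\alpha$ is controlled by a
scalar field. The known staticity theorem assumes that $\alpha$ is constant and that both
magnetic charges vanish. We show that the single condition $Q_FP_B+Q_BP_F=0$ suffices for
every function $\alpha(\phi)$. The main result is that this condition is optimal. For
$\alpha=2\tanh 2\gamma\phi$ with $\gamma>\sqrt3$, every set of charges which violates it is
carried by smooth, asymptotically flat, non-static black holes with a non-rotating bifurcate
horizon, and also by counterrotating black holes. In the Einstein--Maxwell--dilaton sector
this proves the existence of the solutions found numerically by Kleihaus, Kunz and
Navarro-L\'erida. We also prove that $\sqrt3$ is the exact threshold for their bifurcation
from the Reissner--Nordstr\"om family.
\end{abstract}

\section{Introduction}

The nature of \emph{dark matter} is unknown, and black holes offer a way of probing a
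\emph{hidden sector} which does not rely on its being seen in a detector. One of the simplest
such sectors consists of a second $U(1)$-gauge field $B$, which communicates with the Maxwell
field $F$ through a \emph{kinetic mixing} term \cite{hol}. The mixing parameter need not be a
constant. Models in which it is governed by a light scalar have been proposed in cosmology
\cite{gan}.

We shall consider the action
\begin{equation}\label{action}
\mathcal S=\int d^4x\sqrt{-g}\,\Big(R-2\nabla_\mu\phi\nabla^\mu\phi
-\frac{F_{\mu\nu}F^{\mu\nu}+B_{\mu\nu}B^{\mu\nu}+\alpha(\phi)F_{\mu\nu}B^{\mu\nu}}
{\sqrt{1-\alpha(\phi)^2/4}}\Big),
\end{equation}
where $\alpha$ is smooth and $|\alpha|<2$. The denominator normalises the determinant of the
kinetic matrix to one. For constant $\alpha$ it can be absorbed into the gauge fields, the
scalar may be set to zero, and one recovers the theory studied by Rogatko \cite{rog}. The basic
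non-constant example is the dilatonic mixing
\begin{equation}\label{dil}
\alpha=2\tanh 2\gamma\phi .
\end{equation}
Its sector $F=B$ is Einstein--Maxwell--dilaton (EMD) gravity with coupling $\gamma$, and
$\gamma=\sqrt3$ is the Kaluza--Klein value. For every $\alpha(\phi)$ the dominant energy
condition holds.

A staticity theorem asserts that a stationary black hole whose horizon does not rotate is
static. It is the step which passes the non-rotating case of the uniqueness problem on to the
classification of static solutions \cite{cch}. Hawking \cite{haw} treated the vacuum, and
Carter \cite{car} included the Maxwell field at the price of an inequality between the
potentials. Sudarsky and Wald \cite{sw1,sw2} removed this inequality by working on a maximal
slice, whose existence was established in \cite{cw}. Their method was applied to the
\emph{dark photon} in \cite{rog}. The outcome is that, for constant $\alpha$ and vanishing
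magnetic charges in both sectors, a black hole with a bifurcate horizon and $\Omega J=0$ is
static. Here $\Omega$ is the angular velocity of the horizon and $J$ is the angular momentum.

The vacuum and electrovacuum uniqueness problems have since advanced greatly. See
\cite{hllz1,hllz2,hkwx,ale}, and the electrovacuum classification announced by Lin, which is
reported in \cite{hllz2}. These works do not decide whether staticity survives when magnetic
charges and field-dependent gauge couplings are both present.

There are indications that it does not. Kaluza--Klein theory has non-static dyons with
$\Omega=0$, but their horizons are degenerate \cite{ras}. In Einstein--Yang--Mills theory,
non-static deformations with $\Omega=0$ were found in linear perturbation theory \cite{bhsv}.
Closest to our subject is the work of Kleihaus, Kunz and Navarro-L\'erida \cite{kkn}, reviewed
in \cite{kn}. They discovered numerically that EMD gravity has non-static dyonic black holes
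with $\Omega=0$, and counterrotating ones with $\Omega J<0$, once $\gamma$ exceeds $\sqrt3$.
To our knowledge, neither the existence of these solutions nor the value of the threshold has
been proved.

We shall show that staticity in the theory (\ref{action}) is governed by one bilinear
combination of the electric charges $Q_F,Q_B$ and the magnetic charges $P_F,P_B$. If
\begin{equation}\label{cond}
Q_FP_B+Q_BP_F=0 ,
\end{equation}
then $\Omega J=0$ implies staticity for every $\alpha(\phi)$. This direction is a short
combination of duality with the Sudarsky--Wald identity. Our main result is the converse. For
the mixing (\ref{dil}) with any $\gamma>\sqrt3$, all charges which violate (\ref{cond}) are
carried by exact non-static solutions with a non-rotating bifurcate horizon. The constant
$\sqrt3$ comes out of the analysis exactly, and no numerical input is used.

The paper is arranged as follows. Section 2 contains the field equations and the charges.
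In Section 3 we derive the staticity theorem. Section 4 constructs stationary axisymmetric
black holes near a Reissner--Nordstr\"om dyon, and expresses their angular velocity through a
quadratic form. In Section 5 we find the sign of this form and draw the consequences.
Section 6 summarises the results and what is left open.

\section{Field equations and charges of \emph{dark sector} gravity}

The conserved charges of (\ref{action}) are
\[
P_F=\frac1{4\pi}\oint F,\qquad
Q_F=\frac1{4\pi}\oint\frac{*(F+\alpha B/2)}{\sqrt{1-\alpha^2/4}},
\]
together with $P_B,Q_B$, obtained by exchanging $F$ and $B$. Let us put
\begin{equation}
I(\phi)=\sqrt{\frac{2+\alpha}{2-\alpha}},\qquad
\gamma(\phi)=\frac{|I'|}{2I}=\frac{|\alpha'|}{4-\alpha^2}.
\end{equation}
For the mixing (\ref{dil}) one has $I=e^{2\gamma\phi}$, and $\gamma(\phi)$ is the constant
$\gamma$.

In terms of $F_\pm=(F\pm B)/\sqrt2$ the gauge part of the Lagrangian is
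$-IF_+^2-I^{-1}F_-^2$. We dualise the second field and introduce the $\mathbb R^2$-valued
two-form $\bF=(F_+,\,I^{-1}{*F_-})$. The equations of motion become
\begin{gather}
R_{\mu\nu}=2\p_\mu\phi\,\p_\nu\phi
+2I\big(\bF_{\mu\rho}\cdot\bF_\nu{}^\rho-\tfrac14g_{\mu\nu}\bF_{\rho\sigma}\cdot\bF^{\rho\sigma}\big),
\label{eom}\\
\Box\phi=\tfrac14I'\,\bF_{\rho\sigma}\cdot\bF^{\rho\sigma},\qquad d\bF=0,\qquad d(I{*\bF})=0 .
\label{eom2}
\end{gather}
They are invariant under constant $O(2)$ rotations of $\bF$. The charge vectors
$\bP=\frac1{4\pi}\oint\bF$ and $\bQ=\frac1{4\pi}\oint I{*\bF}$ are
\[
\bP=\tfrac1{\sqrt2}(P_F+P_B,\;Q_F-Q_B),\qquad
\bQ=\tfrac1{\sqrt2}(Q_F+Q_B,\;P_B-P_F),
\]
and therefore
\begin{equation}
\bQ\cdot\bP=Q_FP_B+Q_BP_F .
\end{equation}
Thus (\ref{cond}) says that $\bQ$ and $\bP$ are orthogonal. In the EMD sector they are parallel.

By a \emph{regular black hole} we mean a smooth solution with the following properties, which
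are those used in \cite{sw2,rog}.
\begin{itemize}
\item[(i)] The fields are invariant under a Killing vector $T$, which is a unit time
translation at infinity.
\item[(ii)] There is a bifurcate Killing horizon generated by $T+\Omega\eta$. If
$\Omega\ne0$, then $\eta$ is a rotational symmetry of the fields.
\item[(iii)] The exterior is swept out by the $T$-translates of a maximal slice
$\Sigma\simeq[1,\infty)\times S^2$, whose boundary $S$ is the bifurcation sphere.
\item[(iv)] Write $T=Nn+\beta$, with $n$ the future unit normal to $\Sigma$, and let $h$ be
the induced metric. For some $\delta>1/2$, the quantities $h_{ij}-\delta_{ij}$, $N-1$, $\beta$
and $\phi-\phi_\infty$ are $O_2(r^{-\delta})$. The extrinsic curvature and the field strengths
are $O_1(r^{-1-\delta})$.
\end{itemize}
The symbol $O_k$ means that each of the first $k$ derivatives gains a factor $1/r$. The black
hole is \emph{non-rotating} if $\Omega=0$, and \emph{static} if $T$ is hypersurface orthogonal.

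\section{Staticity theorem for dyonic \emph{dark matter} black holes}

We first choose a duality frame without magnetic charges. Suppose that $\bQ\cdot\bP=0$. After
an $O(2)$ rotation, $\bQ$ lies along the first axis and $\bP$ along the second. Set
\[
G_1=\bF^1,\quad I_1=I,\qquad G_2=I{*\bF^2},\quad I_2=I^{-1}.
\]
Both $G_A$ have zero flux through $S$. They obey $dG_A=d(I_A{*G_A})=0$, and the stress tensor
is the sum of their Maxwell stress tensors with weights $I_A$. If $\alpha$ is constant, such a
frame exists for all charges: one applies a separate duality rotation to each component of
$\bF$ and takes $I_A=I$.

From here on we follow \cite{sw2}. Let $D$ be the connection of $h$, let $K_{ij}=\nabla_in_j$,
and let $E_A,H_A$ be the electric and magnetic fields of $G_A$ on $\Sigma$. Stationarity gives
\[
2NK_{ij}+D_i\beta_j+D_j\beta_i=0,\qquad \beta(\phi)=-N\,n(\phi).
\]
On a maximal slice the momentum constraint reads $D^jK_{ij}=R_{\mu i}n^\mu$. Hence
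\begin{equation}\label{mom}
D^j(K_{ij}\beta^i)=-N|K|^2-2N\,n(\phi)^2-2\sum_AI_A\,\beta\cdot(E_A\times H_A).
\end{equation}
The one-form $i_T(I_A{*G_A})$ is closed and $\Sigma$ is simply connected. Consequently
\begin{equation}\label{psi}
I_A(NH_A-\beta\times E_A)=D\Psi_A ,\qquad \Psi_A=O(r^{-\delta}).
\end{equation}
We multiply (\ref{psi}) by $H_A$, use $D\cdot H_A=0$, and insert the result in (\ref{mom}):
\[
D_j\Big(K^{ij}\beta_i-2\sum_A\Psi_AH_A^j\Big)
=-N\Big(|K|^2+2n(\phi)^2+2\sum_AI_A|H_A|^2\Big).
\]

The flux of this vector through a large sphere is $O(r^{1-2\delta})$ and tends to zero. On $S$
we have $N=0$ and $\beta=-\Omega\eta$. There $\Psi_A=\mathrm{const}+\Omega\psi_A$, where
$d\psi_A$ is the pull-back of $I_A\,\eta\times E_A$. The constant does not contribute, because
$H_A$ has no flux. Integration yields
\begin{equation}\label{sw}
8\pi\,\Omega J=\int_\Sigma N\Big(|K|^2+2n(\phi)^2+2\sum_AI_A|H_A|^2\Big).
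\end{equation}
Here $J=-\frac1{8\pi}\oint_S\big(K(\eta,\nu)+2\sum_A\psi_AH_A\cdot\nu\big)$ is the canonical
angular momentum in this frame, and $\nu$ is the unit normal pointing into $\Sigma$. For
$\Omega=0$ the left-hand side of (\ref{sw}) is zero.

The lapse satisfies $D^2N=N(|K|^2+R_{\mu\nu}n^\mu n^\nu)$, and the bracket is non-negative. By
the maximum principle $N>0$ off $S$. If $\Omega J=0$, equation (\ref{sw}) therefore forces
$K=0$ and $H_A=0$. Then $\beta$ is a Killing vector of $h$ which decays at infinity.
Integrating the equation $DD\beta=\mathrm{Riem}(h)\cdot\beta$ inwards from infinity gives
$\beta=0$, so that $T=Nn$. We have obtained the following statement.

\begin{theorem}\label{t1}
Let $\alpha(\phi)$ be arbitrary. A regular black hole with $Q_FP_B+Q_BP_F=0$ and $\Omega J=0$
is static. If $\alpha$ is constant, the same holds for arbitrary charges.
\end{theorem}

This contains the staticity theorem of \cite{rog}, where $\alpha$ is constant and $P_F=P_B=0$.

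\section{Stationary \emph{dark matter} black holes near a Reissner--Nordstr\"om dyon}

Let now $\bQ$ and $\bP$ be non-zero, with angle $\vartheta$ between them. We call $\phi_0$ a
\emph{balanced value} if $I(\phi_0)=|\bQ|/|\bP|$. The Reissner--Nordstr\"om (RN) dyon with
$\phi=\phi_0$ then solves (\ref{eom})--(\ref{eom2}). By shifting $\phi$, rescaling $\bF$ and,
if necessary, reversing the sign of $\phi$, we arrange that
\begin{equation}\label{norm}
\phi_0=0,\qquad \log I=2\gamma\phi+O(\phi^2),\qquad |\bQ|^2=|\bP|^2=Z^2/2 ,
\end{equation}
where $\gamma=\gamma(\phi_0)$.

The scaling $(g,\bF)\to(\ell^2g,\ell\bF)$ multiplies the charges by $\ell$ and $J$ by $\ell^2$.
We use it to put the RN horizons at $r_\pm=M\pm1$. The remaining parameter is
\[
q=r_-/r_+\in(0,1),\qquad Z^2=r_+r_-=q\,r_+^2 .
\]
The directions of $\bQ$ and $\bP$ are kept fixed as $q$ varies.

\subsection{Reduced equations}

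Introduce
\[
x=\cosh s,\quad y=-\cos\theta,\quad r=x+M,\quad \Delta=x^2-1,\quad \varpi=1-y^2,\quad
\rho=\sqrt{\Delta\varpi}.
\]
For one-forms on the strip $x\ge1$, $|y|\le1$, put
\begin{gather*}
\la\xi,\xi'\ra=\Delta\xi_x\xi'_x+\varpi\xi_y\xi'_y,\qquad
\dv\xi=\p_x(\Delta\xi_x)+\p_y(\varpi\xi_y),\qquad
\tilde\xi=\varpi\xi_y\,dx-\Delta\xi_x\,dy .
\end{gather*}
We use the standard reduction with respect to $\eta=\p_\varphi$ \cite{car,bmg,wei}:
\begin{gather}
g=X(d\varphi-w\,dt)^2+X^{-1}\big(-\rho^2dt^2+e^{2k}(ds^2+d\theta^2)\big),\label{met}\\
\bF=d\ba\wedge(d\varphi-w\,dt)+(IX)^{-1}\widetilde{d\bb}\wedge dt,\label{max}\\
dw=-X^{-2}\tilde\tau,\qquad \tau=d\chi+2(\bb\cdot d\ba-\ba\cdot d\bb).\label{w}
\end{gather}
The field equations hold if two conditions are met. First, $(X,\chi,\ba,\bb,\phi)$ is a
harmonic map, with respect to $\dv$, into the metric
\begin{equation}\label{target}
\Theta=\frac{dX^2+\tau^2}{4X^2}+\frac{I\,d\ba^2+I^{-1}d\bb^2}{X}+d\phi^2 .
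\end{equation}
Second, with $\zeta=s+i\theta$ and with $\Theta$ also denoting the pull-back,
\begin{equation}\label{k}
k_\zeta=\big(\tfrac12\rho_{\zeta\zeta}+\rho\,\Theta_{\zeta\zeta}\big)/\rho_\zeta .
\end{equation}

Set $\epsilon_a=I\la d\ba,d\ba\ra/X$, $\epsilon_b=\la d\bb,d\bb\ra/(IX)$ and
$\epsilon_\tau=\la\tau,\tau\ra/X^2$. The harmonic map equations are
\begin{gather}
\tfrac12\dv d\log X=-\epsilon_a-\epsilon_b-\tfrac12\epsilon_\tau,\qquad
\dv d\phi=\frac{I'}{2I}(\epsilon_a-\epsilon_b),\nonumber\\
\dv\frac{I\,d\ba}{X}=-\frac{\la\tau,d\bb\ra}{X^2},\qquad
\dv\frac{d\bb}{IX}=\frac{\la\tau,d\ba\ra}{X^2},\qquad \dv\frac\tau{X^2}=0 .\label{hm}
\end{gather}
The RN solution is $X=r^2\varpi$, $\ba=\bP y$, $\bb=\bQ y$, $\chi=\phi=0$, with
$e^{2k}=r^4\varpi$.

We allow a small asymptotic value $\phi_\infty$ of the scalar. In the rest of this section the
scalar is written as $\phi_\infty+\phi$, with $\phi$ decaying, and $I$ is evaluated at this
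sum. We look for solutions of the form
\begin{gather}
X=r^2\varpi e^{2u},\qquad \ba=\bP y+\varpi\ba_1,\qquad \bb=\bQ y+\varpi\bb_1,\nonumber\\
\chi=2J(3y-y^3)+\varpi^2c+2y\varpi(\bP\cdot\bb_1-\bQ\cdot\ba_1).\label{ans}
\end{gather}
The unknown is $v=(u,\phi,\ba_1,\bb_1,c)$, and $(q,J,\phi_\infty)$ are parameters. With
$\sigma=\bb_1\cdot d\ba_1-\ba_1\cdot d\bb_1$ one finds
$\tau=\varpi^2\tau_1\,dx+\varpi\tau_2\,dy$, where
\begin{equation}\label{tau}
\tau_1=c_x+2\sigma_x,\qquad
\tau_2=6J+4(\bP\cdot\bb_1-\bQ\cdot\ba_1)-4yc+\varpi(c_y+2\sigma_y).
\end{equation}
All negative powers of $\varpi$ now cancel:
\begin{gather*}
\epsilon_a=\frac{I(\Delta\varpi|\ba_{1,x}|^2+|\ba_y|^2)}{r^2e^{2u}},\qquad
\epsilon_b=\frac{\Delta\varpi|\bb_{1,x}|^2+|\bb_y|^2}{I\,r^2e^{2u}},\qquad
\epsilon_\tau=\frac{\Delta\varpi^2\tau_1^2+\varpi\tau_2^2}{r^4e^{4u}} .
\end{gather*}
In terms of the operators
\[
L_n=\p_x\Delta\p_x-\frac{2n\Delta}{r}\p_x+\varpi\p_y^2-2(n+1)y\p_y-2n ,
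\]
the system (\ref{hm}) becomes
\begin{align}
L_0u&=Z^2r^{-2}-\epsilon_a-\epsilon_b-\tfrac12\epsilon_\tau,\qquad
L_0\phi=\frac{I'}{2I}(\epsilon_a-\epsilon_b),\label{s1}\\
L_1\ba_1&=(\Delta\ba_{1,x}\p_x+\ba_y\p_y)(2u-\log I)
-\frac{\Delta\varpi\tau_1\bb_{1,x}+\tau_2\bb_y}{I\,r^2e^{2u}},\label{s2}\\
L_1\bb_1&=(\Delta\bb_{1,x}\p_x+\bb_y\p_y)(2u+\log I)
+\frac{I(\Delta\varpi\tau_1\ba_{1,x}+\tau_2\ba_y)}{r^2e^{2u}},\label{s3}\\
L_2c&=4(\Delta\tau_1u_x+\tau_2u_y)-4\p_y(\bP\cdot\bb_1-\bQ\cdot\ba_1)
-2r^4\p_x(\Delta r^{-4}\sigma_x)-2\p_y(\varpi\sigma_y).\label{s4}
\end{align}

\subsection{Existence of solutions}

Fix $\delta=3/4$. Let $\cC^m$ consist of the functions $f(s,\theta)$ on the plane which are
even in $s$, even and $2\pi$-periodic in $\theta$, and have finite norm
\[
\|f\|_m=\sup_{(s,\theta)}\;r^{\delta}\,\|f\|_{C^{m,1/2}(B_1(s,\theta))}.
\]
We use the same symbol for tuples of such functions. The operators $\sqrt\Delta\,\p_x=\p_s$
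and $\sqrt\varpi\,\p_y=\p_\theta$ cost one derivative. The operators $\coth s\,\p_s$ and
$\p_y=(\sin\theta)^{-1}\p_\theta$ map $\cC^{m+2}$ boundedly to $\cC^m$, by evenness.
Hence (\ref{s1})--(\ref{s4}) is an equation $\mathcal N(q,J,\phi_\infty;v)=0$ for a smooth map
of the parameters and of $v\in\cC^2$ into $\cC^0$. It satisfies $\mathcal N(q,0,0;0)=0$.

\emph{The operators $L_n$.} As in \cite{csr}, we remove the singular coefficients by passing
to higher dimensions. Regard $s$ as the radius on the hyperbolic plane $\mathbb H^2$ and
$\theta$ as the polar angle on $S^{2n+2}$. Then $L_n$ is the operator
$\nabla^2-2n\nabla\log r\cdot\nabla-2n$ on $\mathbb H^2\times S^{2n+2}$, acting on
rotationally invariant functions. By Taylor's formula in the radial variables, the H\"older
norms of an even function and of its lift are equivalent.

A computation gives
\[
L_nr^{-\delta}\le-\delta r^{-\delta}\Big(1-\delta+\frac{2M\delta}{r}-\frac{(1+\delta)Z^2}{r^2}\Big).
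\]
The bracket is concave in $1/r$. It equals $1-\delta$ at infinity and $1-q$ at $r_+$, so it is
bounded below by a positive constant. Thus $r^{-\delta}$ is a barrier. The maximum principle,
exhaustion by compact domains and the interior Schauder estimates \cite{gt} show that
$L_n:\cC^{m+2}\to\cC^m$ is an isomorphism for every $m\ge0$.

\emph{The linearisation.} Consider $\p_v\mathcal N$ at $(q,0,0;0)$, with the unknowns grouped
in the order $(u,\phi)$, $(\ba_1,\bb_1)$, $c$. It is the sum of two operators. One is lower
triangular with diagonal entries $L_0,L_1,L_2$, and so is invertible. The other is of first
order in $\p_s,\p_\theta$ with coefficients $O(r^{-2})$, and so is compact. Hence
$\p_v\mathcal N$ is Fredholm of index zero.

The system is equivalent to the Euler--Lagrange equations of the density
\[
\la du,du\ra+\la d\phi,d\phi\ra+2Z^2u/r^2+\epsilon_a+\epsilon_b+\tfrac14\epsilon_\tau .
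\]
Let $\cW_q(J,v)$ be the integral over $dx\,dy$ of its part quadratic in $(J,v)$, at
$\phi_\infty=0$. We denote the associated bilinear form by $\cW_q(\cdot\,;\cdot)$. If $(J,v)$
solves the linearised equations, integration by parts gives
\begin{equation}\label{weak}
\cW_q\big((J,v);(0,v')\big)=0\qquad\text{for all }v'\in\cC^2 .
\end{equation}
Indeed, the boundary terms contain a factor $\Delta$ at $x=1$ and a factor $\varpi$ at
$y=\pm1$, and they are $O(r^{1-2\delta})$ at infinity.

Call $q$ \emph{admissible} if $\cW_q(0,v)>0$ for all non-zero $v\in\cC^2$. For such $q$,
(\ref{weak}) shows that $\p_v\mathcal N$ is injective, and therefore invertible. On a compact
interval of admissible values, the implicit function theorem gives a unique small solution
$v(q,J,\phi_\infty)$ for all small $J$ and $\phi_\infty$. It depends smoothly on the
parameters.

\emph{Regularity.} Suppose $v\in\cC^m$ with $m\ge2$. The right-hand sides of (\ref{s1}) lie in
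$\cC^{m-1}$, so $u,\phi\in\cC^{m+1}$. Next (\ref{s2}) and (\ref{s3}) give
$\ba_1,\bb_1\in\cC^{m+1}$, and then (\ref{s4}) gives $c\in\cC^{m+1}$. Thus $v$ lies in every
$\cC^m$. Being even, it is a smooth function of $(x,y)$ on the closed strip.

\emph{The case $J=0$.} Consider the subspace in which $u,\phi$ depend only on $x$ and
$\ba_1=\bb_1=c=0$. For $J=0$ the map $\mathcal N$ preserves it, and the preceding argument
applies to the restriction. By uniqueness, $v(q,0,\phi_\infty)$ lies in this subspace. It has
$\tau=0$ and describes a static, spherically symmetric solution.

\subsection{Regularity of the spacetime}

The last equation in (\ref{hm}) makes (\ref{w}) integrable. Explicitly,
\[
w_x=-\tau_2e^{-4u}r^{-4},\qquad w_y=\Delta\tau_1e^{-4u}r^{-4}.
\]
We normalise $w$ to vanish at infinity. Then $w$ is smooth on the closed strip,
$w=2Jr^{-3}+O(r^{-3-\delta})$, and $w$ is constant on $x=1$. Its value there is
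\begin{equation}\label{om}
\Omega=\int_1^\infty\tau_2\,e^{-4u}r^{-4}\,dx\qquad\text{for every }y .
\end{equation}

Put $e^{2k}=r^4\varpi e^{2\lambda}$, and let $\hat\Theta$ be $\Theta$ minus its RN value.
Equation (\ref{k}) becomes
\begin{equation}\label{lam}
\lambda_\zeta=\rho\,\hat\Theta_{\zeta\zeta}/\rho_\zeta,\qquad
\rho_\zeta=-\tfrac i2\sinh\zeta .
\end{equation}
On the $(s,\theta)$-plane we have $\hat\Theta=2\cot\theta\,d\theta\,du+{}$smooth terms. So
$\hat\Theta_{\zeta\bar\zeta}$ is smooth. Also $\rho\hat\Theta_{\zeta\zeta}$ is smooth and
vanishes at the zeros of $\rho_\zeta$, which are the poles of the horizon. The right-hand side
of (\ref{lam}) is therefore locally bounded, and smooth away from these poles.

The harmonic map equations imply
$\p_{\bar\zeta}(\rho\Theta_{\zeta\zeta})=-\rho_\zeta\Theta_{\zeta\bar\zeta}$. Since
$\rho_\zeta$ is holomorphic, (\ref{lam}) is integrable and
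$\lambda_{\zeta\bar\zeta}=-\hat\Theta_{\zeta\bar\zeta}$. This Poisson equation has a smooth
source and $d\lambda$ is bounded, so the poles are removable singularities. By reflection
symmetry $\lambda$ is even, and hence smooth in $(x,y)$.

Three further facts follow from (\ref{lam}).
\begin{itemize}
\item At infinity $\lambda_\zeta=O(r^{-\delta})$, together with its derivatives. We may thus
normalise $\lambda$ to lie in every $\cC^m$.
\item On each half of the axis $\lambda_\zeta=2u_\zeta$. Both functions vanish at infinity, so
$\lambda=2u$ there.
\item On $x=1$ we have $\lambda_\zeta=0$, so $\lambda$ equals a constant $\lambda_H$.
\end{itemize}
The fields are now
\begin{align*}
g&=-\frac{\Delta e^{-2u}}{r^2}dt^2+r^2e^{2u}\varpi(d\varphi-w\,dt)^2
+r^2e^{2\lambda-2u}\Big(\frac{dx^2}\Delta+\frac{dy^2}\varpi\Big),\\
\bF&=d\ba\wedge(d\varphi-w\,dt)+\frac{(\bb_y\,dx-\Delta\bb_{1,x}\,dy)\wedge dt}{I\,r^2e^{2u}} .
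\end{align*}
Because $\lambda-2u$ and $\ba_x$ are smooth multiples of $\varpi$, the metric and the gauge
field are smooth on the axis.

At the horizon put $\kappa=e^{-\lambda_H}/r_+^2$ and introduce
\[
U=-se^{-\kappa t},\qquad V=se^{\kappa t},\qquad \varphi'=\varphi-\Omega t .
\]
The forms $s^2dt$ and $dx\wedge dt$ are smooth in these coordinates, and $w-\Omega$ is a
smooth multiple of $s^2=-UV$. The $(t,s)$ part of the metric is
$r^2e^{2\lambda-2u}\big(ds^2-\kappa^2s^2dt^2+O(s^4)dt^2\big)$, with a smooth even remainder.
Hence all fields extend smoothly through a bifurcate Killing horizon generated by
$\p_t+\Omega\p_\varphi$, with surface gravity $\kappa>0$.

The slice $t=0$ is maximal, by the $t$--$\varphi$ reflection symmetry of the metric, and it has
the fall-off (iv). Along causal curves $|dx/dt|\le\Delta e^{-\lambda}/r^2$, so this slice is a
Cauchy surface of the exterior. The charges are $\bQ$ and $\bP$. Finally
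\[
g_{t\varphi}=-2Jr^{-1}\sin^2\theta+O(r^{-1-\delta}),
\]
so $J$ is the total angular momentum. For $J\ne0$ the ratio $g_{t\varphi}/g_{tt}$ is not
constant, and $T=\p_t$ is not hypersurface orthogonal.

\subsection{The angular velocity}

Since $\Omega$ vanishes at $J=0$, we can write $\Omega=J\,\omega(q,J,\phi_\infty)$ with
$\omega$ smooth. Let $\dot v=\p_Jv$ at $J=\phi_\infty=0$, and let $\dot\tau_2$ be the
corresponding derivative of $\tau_2$. The pair $(1,\dot v)$ solves the linearised equations. By
(\ref{weak}) and admissibility, $\dot v$ minimises $\cW_q(1,\cdot)$. Moreover, by (\ref{weak})
and (\ref{om}),
\[
\cW_q(1,\dot v)=\cW_q\big((1,\dot v);(1,0)\big)
=\frac32\iint\frac{\varpi\,\dot\tau_2}{r^4}\,dx\,dy=2\,\omega(q,0,0).
\]
We collect the results of this section.

\begin{proposition}\label{p1}
Let $q$ range over a compact interval of admissible values. For small $J$ and $\phi_\infty$
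there is a unique solution (\ref{ans}) with $v$ small in $\cC^2$. It is a regular black hole
with charges $\bQ,\bP$ and angular momentum $J$, and it is static if and only if $J=0$. Its
angular velocity is $\Omega=J\omega(q,J,\phi_\infty)$, where $\omega$ is smooth and
\begin{equation}\label{min}
\omega(q,0,0)=\tfrac12\min_{v\in\cC^2}\cW_q(1,v).
\end{equation}
\end{proposition}

\section{Necessity of the staticity condition}

\subsection{Reduction to the dipole}

Let $\bff=(\varpi\ba_1,\varpi\bb_1)$, a function with values in $\mathbb R^4$, and define the
unit vectors
\[
\bfe_0=(\bP,\bQ)/Z,\qquad \bfe_1=(-\bP,\bQ)/Z,\qquad \bfe_2=(-\bQ,\bP)/Z .
\]
Both $\bfe_1$ and $\bfe_2$ are orthogonal to $\bfe_0$, and $\bfe_1\cdot\bfe_2=\cos\vartheta$.
Write $\bff=f_0\bfe_0+\bff_\perp$.

We expand the densities using (\ref{norm}). The term $O(\phi^2)$ in $\log I$ cancels between
$\epsilon_a$ and $\epsilon_b$, because $|\bQ|=|\bP|$. After completing squares one obtains
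\begin{equation}\label{W}
\cW_q(J,v)=\mathcal V_1[u,f_0\bfe_0;\bfe_0]+\mathcal V_\gamma[\phi,\bff_\perp;\bfe_1]
+\iint\frac{\la\tau',\tau'\ra}{4r^4\varpi^2}\,dx\,dy .
\end{equation}
Here $\tau'=(6J\varpi+4Z\,\bfe_2\cdot\bff)\,dy+d(\varpi^2c)$ is the linear part of $\tau$, and
\[
\mathcal V_\gamma[\phi,\bff;\bfe]=\iint\Big\{\la d\phi,d\phi\ra-\frac{2\gamma^2Z^2}{r^2}\phi^2
+\frac1{r^2}\Big(\frac{\Delta|\bff_x|^2}\varpi+|\bff_y-2\gamma Z\phi\,\bfe|^2\Big)\Big\}dx\,dy .
\]

Put $z=r/r_+$ and decompose
\[
\phi=\phi_{(0)}(z)+y\,p(z)+\phi_{(2)},\qquad
\bff_\perp=-\tfrac12r_+\varpi\,\bA(z)+\bff_{(2)},
\]
where $\phi_{(2)}$ is orthogonal to $1$ and $y$ on $[-1,1]$, and $\int\bff_{(2)}dy=0$. Since
$\bff$ vanishes at $y=\pm1$, the monopole, the dipole and the remainder are mutually
orthogonal for $\mathcal V_\gamma$.

The monopole contributes
$\iint\big(\Delta\phi_{(0),x}^2+2\gamma^2Z^2\phi_{(0)}^2/r^2\big)$. This is positive unless
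$\phi_{(0)}=0$.

For the remainder we use $\int\varpi\phi_{(2),y}^2dy\ge6\int\phi_{(2)}^2dy$ and a Hardy
inequality. Let $\Lambda=(z-1)(z-q)=\Delta/r_+^2$, and let a prime on a function of $z$ denote
$d/dz$. Expanding $\int\Lambda(f'+2f/z)^2dz\ge0$ gives
\[
\int_1^\infty\Lambda f'^2\,dz\ge
\int_1^\infty\Big(-2+\frac{4(1+q)}z-\frac{6q}{z^2}\Big)f^2\,dz .
\]
The first two terms of $\mathcal V_\gamma$ thus bound $\phi_{(2)}^2$ with the coefficient
\[
z^{-2}\big(4z^2+4(1+q)z-6q-2\gamma^2q\big)>2z^{-2}\big(4-q-\gamma^2q\big)\qquad(z>1).
\]
Consequently the remainder is positive definite whenever
\begin{equation}\label{high}
q\le\frac4{\gamma^2+1}.
\end{equation}

The form $\mathcal V_1[u,f_0\bfe_0;\bfe_0]$ is positive definite for every $q$. Its monopole is
positive as above. On the remaining part, $\int\varpi u_y^2\,dy\ge2\int u^2dy$ suffices, since
$Z<r$.

In the last term of (\ref{W}) we drop $\tau'_x$ and apply the Cauchy--Schwarz inequality:
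\[
\int\frac{\tau_y'^2}{\varpi}\,dy\ge\frac34\Big(\int\tau'_y\,dy\Big)^2
=\frac{16}3\,(3J-Zr_+\,\bfe_2\cdot\bA)^2 .
\]
With $j=3J/(Zr_+)$, the dipole terms then add up to $\frac23r_+\cD_q(p,\bA,j)$, where
\begin{multline}\label{D}
\cD_q(p,\bA,j)=\int_1^\infty\Big\{\Lambda p'^2+\Big(2+\frac{2\gamma^2q}{z^2}\Big)p^2
-\frac{4\gamma\sqrt q}{z^2}\,p\,\bfe_1\cdot\bA\\
+\frac{\Lambda|\bA'|^2+2|\bA|^2}{2z^2}+\frac{2q}{z^4}(\bfe_2\cdot\bA-j)^2\Big\}dz .
\end{multline}

We conclude that, under (\ref{high}),
\begin{equation}\label{WD}
\cW_q(J,v)\ge\tfrac23r_+\cD_q(p,\bA,j).
\end{equation}
Equality holds for pure dipoles, that is, when $u$, $f_0$, $c$, $\phi_{(0)}$, $\phi_{(2)}$ and
$\bff_{(2)}$ vanish. If (\ref{high}) holds and $\cD_q(\cdot,\cdot,0)$ is positive definite,
then $q$ is admissible. Indeed, $\cW_q(0,v)=0$ then forces $u$, $\phi$ and $\bff$ to vanish,
and $\tau'=0$ gives $c=0$.

\subsection{Couplings above the Kaluza--Klein value}

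Assume $\gamma>\sqrt3$ and $\cos\vartheta\ne0$. Changing the signs of $\bfe_2$ and $j$ in
(\ref{D}) if necessary, we may take $\cos\vartheta>0$. We consider $\cD_q$ on
$\cX\times\mathbb R$, where $\cX$ is the Hilbert space of pairs $(p,\bA)$, with
$\bA\perp\bfe_0$, and
\[
\|(p,\bA)\|^2=\int_1^\infty\Big\{z(z-1)\Big(p'^2+\frac{|\bA'|^2}{z^2}\Big)
+p^2+\frac{|\bA|^2}{z^2}\Big\}dz<\infty .
\]
The dipole part of any $v\in\cC^2$ belongs to $\cX$. Smooth functions with bounded support in
$[1,\infty)$ are dense in $\cX$. The form $\cD_q$ depends continuously on $q\in(0,1)$ in the
operator norm.

\emph{Small charge.} The terms of (\ref{D}) which contain neither derivatives nor $j$ equal
\[
2\Big(1-\frac{\gamma^2q}{z^2}\Big)p^2+\frac{|\bA-2\gamma\sqrt q\,p\,\bfe_1|^2}{z^2}.
\]
Hence $\cD_q$ is positive definite when $\gamma^2q\le1$.

\emph{Large charge.} Take $p=C/z^2$, $\bA=\bfe_1/z$ and $j=\frac34\cos\vartheta$. We have
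\[
\int_1^\infty\frac\Lambda{z^6}\,dz=\frac1{12}-\frac q{20},\qquad
\int_1^\infty\frac1{z^4}\Big(\frac1z-\frac34\Big)^2dz=\frac1{80},
\]
and so
\begin{equation}\label{trial}
\cD_q=\Big(1-\frac q5+\frac{2\gamma^2q}5\Big)C^2-\gamma\sqrt q\,C
+\frac38-\frac{q\sin^2\vartheta}{40}.
\end{equation}
Even without its last term, this is negative for some $C$ as soon as $q>15/(4\gamma^2+3)$.

Let $q_*$ be the infimum of those $q$ for which $\cD_q$ takes a negative value. Then
\begin{equation}\label{window}
\frac1{\gamma^2}\le q_*\le\frac{15}{4\gamma^2+3}<\frac4{\gamma^2+1}<1 .
\end{equation}
Each of the last two inequalities is equivalent to $\gamma^2>3$. The dipole form thus becomes
indefinite while all higher multipoles are still positive.

\emph{Positivity at $j=0$.} By continuity, $\cD_q\ge0$ for $0<q\le q_*$. We claim that for
these $q$ the form $\cD_q(\cdot,\cdot,0)$ is coercive on $\cX$.

Its terms without an explicit factor $q$ or $\sqrt q$ define an equivalent norm. The other
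terms are weakly continuous, by Rellich's theorem and their additional decay in $z$. If
coercivity failed, there would therefore be a non-zero $(p,\bA)$ with $\cD_q(p,\bA,0)=0$.

Write $\bfe_1=\cos\vartheta\,\bfe_2+|\sin\vartheta|\,\bfe_3$, with $\bfe_3$ a unit vector
orthogonal to $\bfe_0$ and $\bfe_2$. The component of $\bA$ orthogonal to $\bfe_2,\bfe_3$
decouples with a positive form, so it vanishes. Replacing $p,A_2,A_3$ by their absolute values
does not increase $\cD_q(\cdot,\cdot,0)$. We may thus assume that all three are non-negative.

Now $(p,\bA,0)$ minimises $\cD_q$ on the whole of $\cX\times\mathbb R$. Varying $j$ gives
$\int A_2z^{-4}dz=0$, so $A_2=0$. Varying $A_2$ then gives $p\cos\vartheta=0$, so $p=0$. Then
(\ref{D}) gives $\bA=0$. This contradiction proves the claim. It is here that the hypothesis
$\bQ\cdot\bP\ne0$ is used.

\emph{Change of sign.} Coercivity is an open condition in $q$. By the definition of $q_*$ and
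(\ref{window}), we can choose $q_b\in\big(q_*,4/(\gamma^2+1)\big)$ such that
$\cD_q(\cdot,\cdot,0)$ is coercive for all $q\le q_b$, while $\cD_{q_b}$ takes a negative
value. Put $q_a=\gamma^{-2}$. Every $q\in[q_a,q_b]$ is admissible, so Proposition \ref{p1}
applies on this interval.

At $q_a$, formulae (\ref{min}) and (\ref{WD}) give $\omega(q_a,0,0)>0$. At $q_b$ the negative
value is attained by smooth $(p,\bA)$ of bounded support, and necessarily $j\ne0$. Inserting
the corresponding pure dipole in (\ref{min}) gives $\omega(q_b,0,0)<0$.

Fix small values of $\hat J\ne0$ and $\phi_\infty$. The continuous function
\[
q\mapsto\omega\big(q,\hat JZ(q)^2,\phi_\infty\big)
\]
is positive at $q_a$ and negative at $q_b$, so it has a zero in between. At this zero
$\Omega=0$ and $J\ne0$. At $q_b$ we have $\Omega J<0$. Scaling brings the charges to the
prescribed size and preserves $\hat J=J/Z^2$.

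When $\Omega=0$ we have $|w|\le\mathrm{const}\,|J|(x-1)r^{-4}$. For small $J$ this gives
$g_{tt}<0$ throughout the exterior. Finally, as $J,\phi_\infty\to0$, the zeros can accumulate
only at zeros of $\omega(q,0,0)$. By (\ref{trial}), these satisfy $q\le15/(4\gamma^2+3)$. We
have proved our main result.

\begin{theorem}\label{t2}
Suppose that $Q_FP_B+Q_BP_F\ne0$, and that these charges have a balanced value $\phi_0$ with
$\gamma=\gamma(\phi_0)>\sqrt3$. Let $\phi_\infty$ be sufficiently close to $\phi_0$, and let
$J\ne0$ be sufficiently small. Then the theory (\ref{action}) has the following regular black
holes with these charges, asymptotic scalar $\phi_\infty$ and angular momentum $J$:
\begin{itemize}
\item[(a)] a non-static black hole with $\Omega=0$ and no ergoregion;
\item[(b)] a counterrotating black hole, with $\Omega J<0$.
\end{itemize}
As $J\to0$ and $\phi_\infty\to\phi_0$, the solutions (a) accumulate only at
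Reissner--Nordstr\"om black holes with
\[
\frac1{\gamma^2}\le\frac{r_-}{r_+}\le\frac{15}{4\gamma^2+3}.
\]
\end{theorem}

For the mixing (\ref{dil}) the function $I=e^{2\gamma\phi}$ takes every positive value. All
charges with $\bQ\cdot\bP\ne0$ therefore have a balanced value, and Theorems \ref{t1} and
\ref{t2} combine into a criterion.

\begin{theorem}\label{t3}
Let $\alpha=2\tanh2\gamma\phi$ with $\gamma>\sqrt3$, and fix the charges $Q_F,Q_B,P_F,P_B$.
Every regular non-rotating black hole with these charges is static if and only if
$Q_FP_B+Q_BP_F=0$.
\end{theorem}

If $\bQ$ and $\bP$ both point along the first axis, the system (\ref{s1})--(\ref{s4}) is
invariant under a change of sign of the second component of $\ba_1,\bb_1$. By uniqueness this
component vanishes. Theorem \ref{t2} thus holds in EMD gravity itself, for every
$\gamma>\sqrt3$ and all charges with $QP\ne0$.

\subsection{Couplings up to the Kaluza--Klein value}

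It remains to show that $\sqrt3$ is the true threshold. Let $\bQ$ and $\bP$ be parallel, so
that we may take $\bfe_1=\bfe_2$. The components of $\bA$ orthogonal to $\bfe_1$ decouple with
a positive form, and we need only consider $\bA=A\bfe_1$.

For $\gamma=\sqrt3$, guided by the slowly rotating limit of the solution of \cite{ras}, put
\[
p_0=\frac{\sqrt{3q}}{2(1+q)z^2},\qquad A_0=\frac1z,\qquad j_0=\frac{3(1+q^2)}{4q(1+q)} .
\]
These positive quantities satisfy
\begin{gather*}
-(\Lambda p_0')'+\Big(2+\frac{6q}{z^2}\Big)p_0=\frac{2\sqrt{3q}}{z^2}A_0,\\
-\Big(\frac{\Lambda A_0'}{2z^2}\Big)'+\frac{A_0}{z^2}+\frac{2q}{z^4}(A_0-j_0)
=\frac{2\sqrt{3q}}{z^2}p_0,\qquad
\int_1^\infty\frac{2q}{z^4}(j_0-A_0)\,dz=\frac{1-q}{2(1+q)} .
\end{gather*}
Substitute $p=p_0\hat p$, $A=A_0\hat A$ and $j=j_0\hat\jmath$ in (\ref{D}), and integrate by
parts. The boundary terms vanish for the dipole part of any $v\in\cC^2$, and one finds
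\begin{multline}\label{ground}
\cD_q\big|_{\gamma=\sqrt3}=\int_1^\infty\Big\{\Lambda p_0^2\hat p'^2
+\frac{\Lambda A_0^2\hat A'^2}{2z^2}
+\frac{2\sqrt{3q}\,p_0A_0}{z^2}(\hat p-\hat A)^2\\
+\frac{2qA_0j_0}{z^4}(\hat A-\hat\jmath)^2\Big\}dz+\frac{1-q}{2(1+q)}\,j_0\hat\jmath^2 .
\end{multline}
This is positive definite for every $q<1$.

For $0<\gamma<\sqrt3$ put $\bar p=\gamma p/\sqrt3$. Then
\[
\cD_q(p,\bA,j)=\cD_q\big|_{\gamma=\sqrt3}(\bar p,\bA,j)
+\Big(\frac3{\gamma^2}-1\Big)\int_1^\infty(\Lambda\bar p'^2+2\bar p^2)\,dz ,
\]
which is again positive definite. For $\gamma=0$ positivity is immediate. Condition
(\ref{high}) holds for all $q<1$ when $\gamma^2\le3$. Hence every $q$ is admissible and
$\omega(q,0,0)>0$. Proposition \ref{p1} gives the following.

\begin{theorem}\label{t4}
Let $\bQ$ and $\bP$ be non-zero and parallel, with a balanced value $\phi_0$ such that
$\gamma(\phi_0)\le\sqrt3$. Fix any $q\in(0,1)$. Every solution (\ref{ans}) with $J$,
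$\phi_\infty-\phi_0$ and $\|v\|_2$ sufficiently small is either static and spherically
symmetric, or has $\Omega J>0$.
\end{theorem}

At $\gamma=\sqrt3$, formulae (\ref{min}) and (\ref{ground}) give explicitly
\[
\lim_{J\to0}\frac\Omega J=\frac{2(1-q)}{(1+q^2)\,r_+^3}.
\]
This takes the Schwarzschild value $2/r_+^3$ at $q=0$. It vanishes only in the extreme limit,
where the non-rotating Kaluza--Klein dyons of \cite{ras} appear.

\section{Discussion and conclusions}

We have studied the staticity problem for black holes with electric and magnetic charges in
both the \emph{visible} and the \emph{dark} sector. The requirement of vanishing magnetic
charges in \cite{rog} can be dropped when the kinetic mixing is constant. When the mixing
depends on a scalar field, it can be replaced by the single relation $Q_FP_B+Q_BP_F=0$.

No weaker condition on the charges will do. For dilatonic mixing with $\gamma>\sqrt3$, every
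violation of this relation is realised by non-static black holes with a non-rotating bifurcate
horizon. The simplest example carries only a visible electric charge and a dark magnetic one.
These solutions are smooth, obey the dominant energy condition and have no ergoregion. They
arise because the ratio $\Omega/J$ of a slowly rotating dyon changes sign before extremality
is reached.

For parallel charge vectors, and in particular in EMD gravity, such solutions of the form
(\ref{ans}) bifurcate from the sub-extreme Reissner--Nordstr\"om family exactly when
$\gamma>\sqrt3$. This confirms the threshold observed numerically in \cite{kkn}. For
non-parallel charges the threshold is lower. Keeping the last term in (\ref{trial}) and taking
$q$ close to $1$, the same proof gives (a) and (b) of Theorem \ref{t2} whenever
$\cos\vartheta\neq0$ and
\[
\gamma^2>\frac{30-2\sin^2\vartheta}{10+\sin^2\vartheta}.
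\]

Two limitations should be kept in mind. In Theorem \ref{t3} the asymptotic value of the scalar
is free, and the counterexamples are constructed only for values near the balanced one.
Theorem \ref{t4} is local and concerns axisymmetric solutions. We have not proved that every
non-rotating EMD dyon with $0<\gamma\le\sqrt3$ is static, although the numerical results
\cite{kkn,kn} suggest it. This question, and the continuation of the new solutions to large
angular momentum, remain open.

\end{document}
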